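\documentclass[reqno,12pt]{amsart}
\usepackage[left=2.5cm,top=3cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\V{{\mathcal V}}
\def\NN{{\mathcal N}}
\def\CC{{\mathcal C}}
\def\La{\Lambda}
\def\one{{\mathbf 1}}
\def\bft{\bar\beta_{FT}}

\begin{document}

\title[Scaling limits of the non-cascading 2-GREM dynamics]
{A short proof of the scaling limits of the non-cascading 2-GREM dynamics at extreme time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the limit theorems of Fontes, Fr\'ometa and Zuazn\'abar for the non-cascading 2-GREM and its Hierarchical Random Hopping dynamics at low temperature. The limit of the environment is read off an exact density. The three dynamical regimes are treated together, by conditioning on the first level motion and bounding one variance. We also correct the time normalization in the two K-process limits, and a point concerning the state space at fine tuning.
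\end{abstract}

\maketitle

\section{Introduction}

This paper concerns low temperature spin glass dynamics on \emph{extreme} time scales, those on which the process moves among the configurations of lowest energy and is about to reach equilibrium. The rigorous study of such dynamics began with the Random Energy Model; see \cite{bbg}. The typical scaling limit is the K-process of Fontes and Mathieu \cite{fm}, obtained for trap models on the hypercube in \cite{fl} and on more general graphs in \cite{jlt}. For the two-level Generalized Random Energy Model (2-GREM), Fontes and Gayrard \cite{fg} treated the cascading case, and Fontes, Fr\'ometa and Zuazn\'abar \cite{ffz} the non-cascading case.

We reprove all four theorems of \cite{ffz}: Theorem 1.2 there, on the environment, and Theorems 1.7, 1.9 and 1.10, on the dynamics. The last two need small corrections, explained in Remark~\ref{rem:corr}. The argument differs from the original one in two respects.
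\begin{itemize}
\item For the environment, \cite{ffz} discretizes the first level energies, compares several auxiliary families of maxima, and appeals to a theorem of Bovier and Kurkova \cite{bk}. We write down the joint density of the $k$ lowest energies and their first level parts, and take its pointwise limit.
\item For the dynamics, \cite{ffz} uses a renewal decomposition, a coupling to restore independence, Kemperman's formula, and estimates from \cite{bag,fg}. We time-change the dynamics to a stationary chain whose first level is autonomous. Given the first level, the second one is a stationary random walk observed at known times. One variance bound, \eqref{key} below, then averages it out in every regime. The single estimate needed about the hypercube is proved in Lemma~\ref{lem:cube}.
\end{itemize}

Several of the tools are familiar. Comparison with a faster chain through a clock process is standard in this subject; see e.g.\ \cite{cw}. Asymptotically exponential hitting times and uniform entrance laws on the hypercube are known, see \cite{ma,bag}, and Lemma~\ref{lem:visits} rederives what we need by the classical Green function method. The piecewise linear time change at the end of the paper is taken from \cite{fm,fl}. No result from these works is assumed in the proofs of the theorems.

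\subsection{The environment}

The model is due to Derrida \cite{de}. Fix $0<a\le p<1$, and put $N_1=\lfloor pN\rfloor$, $N_2=N-N_1$ and $\V_n=\{-1,1\}^n$. We write $\sigma\in\V_N$ as $\sigma_1\sigma_2$, with $\sigma_j\in\V_{N_j}$. The energy of $\sigma$ is $-\sqrt N\,\Xi_\sigma$, where
\[
\Xi_\sigma=\sqrt a\,\Xi^{(1)}_{\sigma_1}+\sqrt{1-a}\,\Xi^{(2)}_{\sigma}
\]
and all the $\Xi^{(1)}_{\sigma_1}$, $\Xi^{(2)}_\sigma$ are independent standard Gaussians. Let
\[
\beta_*=\sqrt{2\log2},\qquad \kappa=\log(4\pi\log 2),\qquad
u_N(s)=\beta_*\sqrt N+\frac{s-\frac12(\log N+\kappa)}{\beta_*\sqrt N}.
\]
List the configurations as $\sigma(i)=\sigma_1(i)\sigma_2(i)$, in decreasing order of $\Xi_\sigma$, and set
\[
\xi^N_i=u_N^{-1}(\Xi_{\sigma(i)}),\qquad
W^N_i=\Xi^{(1)}_{\sigma_1(i)}-\beta_*\sqrt{aN},\qquad
\gamma_i^N=e^{\beta\xi_i^N/\beta_*},
\]
with $W^N_i=\gamma^N_i=0$ for $i>2^N$. The inverse temperature $\beta$ may depend on $N$, but it always converges to some $\beta_\infty\in(\beta_*,\infty)$.

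\begin{definition}
Let $\varphi$ be the centered Gaussian density of variance $1-a$. Put $(w_*,K)=(\infty,1)$ if $a<p$, and $(w_*,K)=(0,\frac12)$ if $a=p$. Let $\xi_1>\xi_2>\cdots$ be a Poisson process of intensity $Ke^{-s}ds$ on $\R$. Independently, let $W_1,W_2,\dots$ be i.i.d.\ with density $K^{-1}\varphi(w)\one_{\{w<w_*\}}$. Set $\gamma_i=e^{\beta_\infty\xi_i/\beta_*}$.
\end{definition}

\begin{theorem}[Environment]\label{thm:env}
For every $k$, the law of $(\xi_i^N,W_i^N)_{i\le k}$ converges in total variation to that of $(\xi_i,W_i)_{i\le k}$. Moreover, $((\gamma^N_i)_{i\ge1},(W^N_i)_{i\ge1})$ converges in distribution to $((\gamma_i)_{i\ge1},(W_i)_{i\ge1})$ in $\ell^1\times\R^\N$.
\end{theorem}

The limit of the $\xi^N_i$ alone, including the constant $\frac12$, was found in \cite{bk}. The notes \cite{ki} explain that constant through the constraint on the first level.

\subsection{Dynamics}

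The Hierarchical Random Hopping dynamics $\sigma^N(t)$ is the Markov chain on $\V_N$, started from the uniform distribution, which at $\sigma$ flips each first level spin and each second level spin at the respective rates
\begin{equation}\label{rates}
\frac1N\,e^{-\beta\sqrt N\,\Xi_\sigma}\qquad\text{and}\qquad
\frac1N\,e^{-\beta\sqrt{(1-a)N}\,\Xi^{(2)}_\sigma}.
\end{equation}
We observe the label of its first level, $X^N(t)=\min\{i:\sigma_1(i)=\sigma_1^N(t)\}$.

\subsubsection{Fine tuning; heuristics}
While the first level rests at $x\in\V_{N_1}$, the second level makes on average
\[
\rho(x)=\frac{N_2}{N_1}\,e^{\beta\sqrt{aN}\,\Xi^{(1)}_x}
\]
jumps, and it needs about $2^{N_2}$ jumps to find a given point. So if the first level pays about $r$ visits to each site, then $\sigma(i)$ should be seen or missed according to whether $2^{-N_2}r\rho(\sigma_1(i))$ is large or small. For $r=1$ the transition occurs near the \emph{fine tuning} value
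\[
\bft=\frac{1-p}{2a}\,\beta_*,\qquad\text{for which}\quad \bft\,\beta_*a=(1-p)\log 2 .
\]
This is the picture proposed in \cite{fg,ffz}. Proposition~\ref{prop:clock} makes it rigorous.

\subsection{Scaling limit results for the dynamics}

Fix $L<w_*$. Following \cite{ffz}, we use Skorohod's representation theorem to realize the environments on one probability space so that, almost surely,
\begin{equation}\label{env}
\sum_{i}|\gamma_i^N-\gamma_i|\to0\qquad\text{and}\qquad W_i^N\to W_i\ \text{ for every }i.
\end{equation}
(Given these variables, the rest of each environment is drawn from its conditional law.) Almost surely the $W_i$ are distinct, none equals $L$, and $\N_L=\{i:W_i>L\}$ is infinite. The next three theorems hold for every realization with these properties, and probabilities in them refer to the dynamics alone. Averaged versions follow by bounded convergence.

Since the $W_i$ are distinct, so are $\sigma_1(1),\dots,\sigma_1(M)$ for fixed $M$ and large $N$. In particular, for fixed $i$ and large $N$, we have $X^N(t)=i$ if and only if $\sigma^N_1(t)=\sigma_1(i)$. The time scales are
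\[
c_N=b_N\,e^{-\beta(\beta_*aN+\sqrt{aN}L)},\qquad \bar c_N=2^{-N_2}b_N,\qquad\text{where}\quad
b_N=e^{\beta\left(\beta_*N-\frac{\log N+\kappa}{2\beta_*}\right)}.
\]
Note that $e^{\beta\sqrt N\,\Xi_{\sigma(i)}}=b_N\gamma_i^N$.

\begin{theorem}[Above fine tuning]\label{thm:above}
Let $\beta\in(\beta_*,\bft)$ be fixed. For $t>0$ and $i\in\N_L$,
\[
\frac1{c_Nt}\int_0^{c_Nt}\one_{\{X^N(s)=i\}}\,ds\ \to\ \pi_i^L:=\frac{\gamma_i}{\sum_{j\in\N_L}\gamma_j}\qquad\text{in probability.}
\]
\end{theorem}

\begin{theorem}[At fine tuning]\label{thm:at}
Suppose that $\bft>\beta_*$, and let $\beta=\bft-\frac{(1-p)L}{2a^{3/2}\sqrt N}$. Identify the labels outside $\N_L$ with $\infty$. Then $(X^N(\bar c_Nt/p))_{t\ge0}$ converges in distribution, in the $J_1$ topology, to the K-process with parameters $(\gamma_i)_{i\in\N_L}$ started from $\infty$.
\end{theorem}

\begin{theorem}[Below fine tuning]\label{thm:below}
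Let $\beta>\max(\beta_*,\bft)$ be fixed. Then $(X^N(\bar c_Nt/p))_{t\ge0}$ converges in distribution, in the $J_1$ topology, to the K-process with parameters $(\gamma_i)_{i\in\N}$ started from $\infty$.
\end{theorem}

At fine tuning $\beta=\bft\big(1-L/(\beta_*\sqrt{aN})\big)$, and multiplying out gives
\begin{equation}\label{ratio}
c_N/\bar c_N=2^{pN-N_1}\,e^{(1-p)L^2/(2a)}.
\end{equation}
Thus $c_N$ and $\bar c_N$ are of the same order in Theorem~\ref{thm:at}.

\begin{remark}\label{rem:corr}
Theorems~\ref{thm:at} and~\ref{thm:below} differ from the statements printed in \cite{ffz} in the following ways. Each change is necessary.

(i) Below fine tuning, \cite{ffz} has the scale $\bar c_N$. By Theorem~\ref{thm:below}, the parameters on that scale are $\gamma_i/p$ rather than $\gamma_i$.

(ii) At fine tuning, \cite{ffz} has the scale $c_N$. By Theorem~\ref{thm:at}, there is a limit on that scale along the subsequences on which \eqref{ratio} converges, and the $\gamma_i$ must then be divided by $\lim p\,c_N/\bar c_N$.

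(iii) The identification in Theorem~\ref{thm:at} is implicit in the description of $\infty$ in \cite{ffz}, and $J_1$ convergence fails without it. Indeed, $X^N$ visits each fixed $j\notin\N_L$ at a tight rescaled time (see Section~\ref{sec:K}), while the limit never does. The identification does not affect the limits of finite dimensional distributions, because a K-process is almost surely finite and continuous at each fixed $t>0$ \cite[Section 3]{fm}.
\end{remark}

\subsection{K-processes}

We use the construction of \cite[Section 3]{fm}. For $i\in\N$ let $s_{i1}<s_{i2}<\cdots$ be rate one Poisson processes, and let $\zeta_{ik}$ be mean one exponential variables, all independent. Given an infinite set $\NN\subset\N$, put
\begin{equation}\label{Kclock}
\CC(t)=\sum_{i\in\NN}\gamma_i\sum_{k\ge1}\zeta_{ik}\one_{\{s_{ik}\le t\}},\qquad
\alpha_{ik}=\CC(s_{ik}-),\qquad \omega_{ik}=\CC(s_{ik}).
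\end{equation}
The K-process $Z$ with parameters $(\gamma_i)_{i\in\NN}$, started from $\infty$, equals $i\in\NN$ on $\bigcup_k[\alpha_{ik},\omega_{ik})$, and $\infty$ at all other times. Its state space $\NN\cup\{\infty\}$ carries the metric $|1/i-1/j|$.

The function $\CC$ is finite because $\sum\gamma_i<\infty$. It is strictly increasing because the $s_{ik}$, $i\in\NN$, are dense. Hence, almost surely, the endpoints $\alpha_{ik},\omega_{ik}$, $i\in\NN$, are positive and distinct, and they tend to infinity with $k$.

\subsection{Organization of the paper}

Theorem~\ref{thm:env} is proved in Section~\ref{sec:env}. Section~\ref{sec:above} contains the estimate common to the three regimes and the proof of Theorem~\ref{thm:above}. Theorems~\ref{thm:at} and~\ref{thm:below} are proved together in Section~\ref{sec:K}.

We repeatedly use the following \emph{approximation principle} \cite[Theorem 3.2]{bi}, for random elements of a separable metric space. Suppose that $A_{N,M}\Rightarrow A^M$ as $N\to\infty$, that $A^M\Rightarrow A$ as $M\to\infty$, and that $\lim_M\limsup_N\P(d(A_{N,M},A_N)>\epsilon)=0$ for all $\epsilon>0$. Then $A_N\Rightarrow A$.

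\section{Proof of Theorem~\ref{thm:env}}\label{sec:env}

Write $V_x=\Xi^{(1)}_x-\beta_*\sqrt{aN}$ and $\delta=\delta_N(s)=u_N(s)-\beta_*\sqrt N$. For fixed $s$ we have $\delta=O(N^{-1/2}\log N)$. Expanding $u_N(s)^2$ and using $e^{\kappa/2}=\beta_*\sqrt{2\pi}$, we see that $u_N^{-1}(\Xi_\sigma)$ has density exactly $2^{-N}e^{-s-\delta^2/2}$. Given $u_N^{-1}(\Xi_\sigma)=s$, the variable $V_{\sigma_1}$ is Gaussian with mean $\sqrt a\,\delta$ and variance $1-a$. So the pair $(u_N^{-1}(\Xi_\sigma),V_{\sigma_1})$ has density $2^{-N}f_N$, where
\begin{equation}\label{f}
f_N(s,w)=e^{-s-\delta^2/2}\varphi(w-\sqrt a\,\delta)
=e^{-s-w^2/2}\varphi(\delta-\sqrt a\,w).
\end{equation}
The first form shows that $f_N(s,w)\to e^{-s}\varphi(w)$. The second shows that $f_N(s,w)\le\varphi(0)e^{-s-w^2/2}$.

Call \emph{block} $x$ the set of configurations with first level $x$. Different blocks are independent. Given $V_x=w$, the configurations in block $x$ satisfy $\Xi_\sigma>u_N(s)$ independently of each other, with probability
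\[
q_N(s,w)=\P\Big(G>\beta_*\sqrt{(1-a)N}+\frac{\delta-\sqrt a\,w}{\sqrt{1-a}}\Big),
\]
where $G$ is standard Gaussian. Since $\log\P(G>z)=-z^2/2+O(\log z)$ as $z\to\infty$, for fixed $s,w$ we get
\[
\log\big(2^{N_2}q_N(s,w)\big)=(a-p)N\log2+\beta_*\sqrt{aN}\,w+O(\log N).
\]
This tends to $-\infty$ if $w<w_*$, and to $+\infty$ if $w>w_*$. Therefore
\[
h_N(s,w):=\big(1-q_N(s,w)\big)^{2^{N_2}-1}\to\one_{\{w<w_*\}}\qquad\text{for }w\ne w_*.
\]
Decomposing according to where the maximum is attained, the probability that the maximum of $\Xi_\sigma$ over a given block exceeds $u_N(t)$ is $2^{-N_1}m_N(t)$, where, by dominated convergence,
\[
m_N(t)=\int_t^\infty\!\!\int_\R f_N(s,w)h_N(s,w)\,dw\,ds\ \to\ Ke^{-t}.
\]

Now restrict the law of $(\xi^N_i,W^N_i)_{i\le k}$ to the event that $\sigma(1),\dots,\sigma(k)$ lie in different blocks. To compute its density at a point with $s_1>\dots>s_k$, choose these $k$ configurations, and require all the others, in the chosen blocks and elsewhere, to satisfy $\Xi_\sigma\le u_N(s_k)$. The result is
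\[
\big(1-2^{-N_1}m_N(s_k)\big)^{2^{N_1}-k}\prod_{i=1}^k\big(1-(i-1)2^{-N_1}\big)f_N(s_i,w_i)\,h_N(s_k,w_i).
\]
This converges almost everywhere to
\[
e^{-Ke^{-s_k}}\prod_{i=1}^ke^{-s_i}\varphi(w_i)\one_{\{w_i<w_*\}},
\]
which is the density of $(\xi_i,W_i)_{i\le k}$. By Scheff\'e's lemma, subprobability densities that converge almost everywhere to a probability density converge in $L^1$. So the event above has probability tending to one, and the first assertion follows.

For the second assertion, recall that $u_N^{-1}(\Xi_\sigma)$ has density at most $2^{-N}e^{-s}$. By Markov's inequality,
\[
\P\Big(\sum_{i>M}\gamma^N_i>\epsilon\Big)\le\P(\xi^N_M>-t)+\frac1\epsilon\int_{-\infty}^{-t}e^{(\beta/\beta_*-1)s}\,ds .
\]
The right side vanishes when $N$, then $M$, then $t$ tend to infinity. The same bound, for the Poisson process, shows that $\sum\gamma_i<\infty$ almost surely. The approximation principle, applied to the sequences truncated at $M$, completes the proof. \qed

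\section{Proof of Theorem~\ref{thm:above}}\label{sec:above}

From now on the environment is fixed. The construction and the proposition that follow apply to all three regimes. Set
\[
(r,\NN)=\begin{cases}(c_N/\bar c_N,\ \N_L)&\text{above fine tuning},\\
(1,\ \N_L)&\text{at fine tuning},\\
(1,\ \N)&\text{below fine tuning},\end{cases}
\qquad\qquad \eta_i=2^{-N_2}r\rho(\sigma_1(i)).
\]
In every case $2^{-N_2}r\to0$, and
\begin{equation}\label{eta}
\eta_i\to\infty\ \text{ for }i\in\NN,\qquad \eta_i\to0\ \text{ for }i\notin\NN .
\end{equation}
Indeed, above and at fine tuning $\log\eta_i=\beta\sqrt{aN}(W_i^N-L)+O(1)$, where the second case uses \eqref{ratio}. Below fine tuning $\log\eta_i=(\beta-\bft)\beta_*aN+O(\sqrt N)$. We also note that above fine tuning $\log r=(\bft-\beta)\beta_*aN+O(\sqrt N)$, so that $r\to\infty$.

Let $S_1,S_2$ be independent rate one simple random walks on $\V_{N_1},\V_{N_2}$, started from the uniform distributions. Define $Y=Y_1Y_2$ by
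\[
Y_1(t)=S_1(2^{N_1}rt),\qquad Y_2(t)=S_2\Big(2^{N_1}r\int_0^t\rho(Y_1(s))\,ds\Big).
\]
This Markov chain flips each first level spin at rate $2^{N_1}r/N_1$, and each second level spin at rate $2^{N_1}r\rho(Y_1)/N_2$. The rates are symmetric, so $Y$ is stationary with uniform law. For $x\in\V_{N_1}$ and $\sigma\in\V_N$, the normalized occupation times
\[
\La_x(t)=2^{N_1}\int_0^t\one_{\{Y_1(s)=x\}}\,ds,\qquad
\La_\sigma(t)=2^{N}\int_0^t\one_{\{Y(s)=\sigma\}}\,ds
\]
therefore have mean $t$. Define the clock
\[
C(t)=\sum_{i=1}^{2^N}g^N_i\La_{\sigma(i)}(t),\qquad g_i^N=\frac{pN}{N_1}\gamma_i^N .
\]
When $Y=\sigma$, it runs at speed $\frac{pN}{N_1}2^Nb_N^{-1}e^{\beta\sqrt N\,\Xi_\sigma}$. Dividing the rates of $Y$ by this speed gives $r\bar c_N/p$ times the rates \eqref{rates}. We may thus realize the dynamics through
\begin{equation}\label{tc}
\sigma^N\big(r\bar c_N\,C(t)/p\big)=Y(t),\qquad t\ge0.
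\end{equation}

\begin{proposition}\label{prop:clock}
Let $U=U_N$ be a tight sequence of random times, each a function of the path of $Y_1$. Then:
\begin{itemize}
\item[(a)] for every $i$, $\La_{\sigma(i)}(U)-\one_{\{i\in\NN\}}\La_{\sigma_1(i)}(U)\to0$ in probability;
\item[(b)] for every $\epsilon>0$,
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\P\Big(\Big|C(U)-\sum_{i\in\NN,\,i\le M}\gamma_i\La_{\sigma_1(i)}(U)\Big|>\epsilon\Big)=0 .
\]
\end{itemize}
Moreover, $\operatorname{Var}\La_x(t)\le8t/r$ for all $x\in\V_{N_1}$ and $t\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Let $\bar\gamma=\sum_{j\in\N_L}\gamma_j$ and fix $u<pt/\bar\gamma$. Since $r\to\infty$, each $\La_{\sigma_1(i)}(u)$ tends to $u$ in probability. By (a) and (b), $\La_{\sigma(i)}(u)\to u$ for $i\in\N_L$, and $C(u)\to\bar\gamma u<pt$, in probability.

Let $F_i$ be the fraction of $[0,c_Nt]$ that $X^N$ spends at $i$. In \eqref{tc}, time $c_Nt$ corresponds to the clock value $pt$. Counting only the time spent at $\sigma(i)$, we get $F_i\ge g_i^N\La_{\sigma(i)}(u)/(pt)$ on the event $\{C(u)\le pt\}$. Since $u$ may be taken arbitrarily close to $pt/\bar\gamma$, it follows that $\P(F_i<\pi^L_i-\epsilon)\to0$ for all $i\in\N_L$ and $\epsilon>0$. The $F_i$ add up to at most one and the $\pi_i^L$ add up to one. So these lower bounds imply the matching upper bounds.
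\end{proof}

\subsection{Proof of Proposition~\ref{prop:clock}}

Let $Q_t$ be the transition function of the rate one simple random walk on $\V_n$. Let $R_n(t)=2^nQ_t(x,x)-1$. For the stationary walk $S$, this is the covariance of $2^n\one_{\{S(0)=x\}}$ and $2^n\one_{\{S(t)=x\}}$.

\begin{lemma}\label{lem:cube}
For all $z,x\in\V_n$,
\begin{equation}\label{cube}
\int_0^\infty\big|Q_t(z,x)-2^{-n}-e^{-t}\one_{\{z=x\}}\big|\,dt\le\frac3{\sqrt n}.
\end{equation}
The function $R_n$ is positive and decreasing, and $\int_0^\infty R_n(t)\,dt\le4\cdot2^n$.
\end{lemma}

\begin{proof}
The coordinates flip independently at rate $1/n$, so
\[
Q_t(z,x)=2^{-n}\prod_{j=1}^n\big(1+z_jx_je^{-2t/n}\big)
=2^{-n}\sum_{J\subset\{1,\dots,n\}}e^{-2|J|t/n}\prod_{j\in J}z_jx_j .
\]
At $t=0$ this is an expansion of $\one_{\{z=x\}}$. Subtract term by term, and use $\int_0^\infty|e^{-ct}-e^{-t}|\,dt=|1/c-1|$. With $B$ a Binomial$(n,\frac12)$ variable, the left side of \eqref{cube} is at most
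\[
2^{-n}+\E\Big[\frac{|n-2B|}{2B};\,B\ge1\Big]\le2^{-n}+\sqrt{6/n}\le3/\sqrt n .
\]
Here we used Cauchy--Schwarz, with $\E(n-2B)^2=n$ and
\[
\E\big[(2B)^{-2};B\ge1\big]\le\frac32\,\E\frac1{(B+1)(B+2)}\le\frac6{(n+1)(n+2)}.
\]
Finally, $R_n(t)=(1+e^{-2t/n})^n-1$, and the bound on its integral is \eqref{cube} with $z=x$.
\end{proof}

The last claim of the proposition follows at once:
\[
\operatorname{Var}\La_x(t)\le2t\int_0^\infty R_{N_1}(2^{N_1}rv)\,dv\le8t/r.
\]
For (a) and (b) we may assume, by tightness, that $U\le T$ for a constant $T$. Write $\sigma(i)=xy$.

Suppose first that $i\in\NN$. We have
\[
\La_{xy}(U)-\La_x(U)=\int_0^U\big(2^{N_2}\one_{\{Y_2(s)=y\}}-1\big)\,d\La_x(s).
\]
Condition on the whole path of $Y_1$. Then $U$ and $\La_x$ are deterministic, and $Y_2$ is the stationary walk $S_2$ read at deterministic times. In particular the integrand is centered. Between times $s<s'$, the argument of $S_2$ advances by at least $r\rho(x)(\La_x(s')-\La_x(s))$, as one sees by counting only the time $Y_1$ spends at $x$. Since $R_{N_2}$ is decreasing, the conditional second moment of the integral is at most
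\begin{align*}
2\int_0^U\!\!\int_s^UR_{N_2}\big(r\rho(x)(\La_x(s')-\La_x(s))\big)\,d\La_x(s')\,d\La_x(s)
\le2\La_x(T)\int_0^\infty R_{N_2}(r\rho(x)v)\,dv .
\end{align*}
Taking expectations and using Lemma~\ref{lem:cube}, we obtain
\begin{equation}\label{key}
\E\big[(\La_{xy}(U)-\La_x(U))^2\big]\le 8T/\eta_i,
\end{equation}
which tends to zero by \eqref{eta}.

Suppose now that $i\notin\NN$. To visit $xy$ by time $T$, the chain $Y$ must start there or jump there. By stationarity and symmetry, the mean number of such jumps is $2^{-N}T$ times the total jump rate out of $xy$. Hence
\[
\P\big(\La_{xy}(T)>0\big)\le2^{-N}+2^{-N}T\,2^{N_1}r(1+\rho(x))=2^{-N}+T(2^{-N_2}r+\eta_i)\to0 .
\]
This proves (a).

For (b), the terms of $C(U)$ with $i\le M$ are handled by (a), since $g_i^N\to\gamma_i$ and the occupation times have mean at most $T$. The sum of the other terms is nonnegative, with mean at most $T\sum_{i>M}g^N_i$. By \eqref{env} this converges to $T\sum_{i>M}\gamma_i$, which vanishes as $M\to\infty$. \qed

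\section{At and below fine tuning}\label{sec:K}

Here $r=1$. We first find the limit of the visits of $Y_1$ to the sites $\sigma_1(i)$, and then pass them through the clock.

\subsection{Visits of the first level}

Let $[s^N_{ik},\,s^N_{ik}+2^{-N_1}\zeta^N_{ik})$ be the time interval of the $k$-th visit of $Y_1$ to $\sigma_1(i)$. During this visit $\La_{\sigma_1(i)}$ increases by $\zeta^N_{ik}$.

\begin{lemma}\label{lem:visits}
The family $(s^N_{ik},\zeta^N_{ik})_{i,k\ge1}$ converges to $(s_{ik},\zeta_{ik})_{i,k\ge1}$ in the sense of finite dimensional distributions.
\end{lemma}

\begin{proof}
Fix $M$ and $\lambda>0$. Put $n=N_1$ and $A=\{\sigma_1(1),\dots,\sigma_1(M)\}$, which has $M$ elements for large $N$. By \eqref{cube}, uniformly in $z$ and $x$,
\[
G(z,x):=\int_0^\infty e^{-\lambda2^{-n}t}Q_t(z,x)\,dt=\frac1\lambda+\one_{\{z=x\}}+o(1).
\]
Let $H$ be the hitting time of $A$ by $Y_1$, and let $h(z,x)=\E_z[e^{-\lambda H};Y_1(H)=x]$. For $x\in A$, the strong Markov property gives $G(z,x)=\sum_{x'\in A}h(z,x')G(x',x)$. Uniformly in $z\notin A$, this reads
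\[
\frac1\lambda=h(z,x)+\frac1\lambda\sum_{x'\in A}h(z,x')+o(1).
\]
Summing over $x\in A$ and substituting back, we find $h(z,x)=1/(M+\lambda)+o(1)$. So, uniformly over starting points outside $A$, the hitting time and the label of the point hit are asymptotically independent, the first exponential of rate $M$ and the second uniform.

A visit to a point of $A$ lasts $2^{-n}$ times a mean one exponential variable, independent of the past and of the next jump. That jump leaves $A$ with probability at least $1-M/n$. Also, $Y_1(0)\notin A$ with probability $1-M2^{-n}$. By the strong Markov property at the successive visits, their starting times therefore converge to a rate $M$ Poisson process, jointly with independent uniform labels and independent mean one exponential marks. Splitting this process by label gives $M$ independent rate one marked Poisson processes, as claimed.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:at} and~\ref{thm:below}}

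Let $Z^N(t)=X^N(\bar c_Nt/p)$, with the labels outside $\NN$ replaced by $\infty$. By \eqref{tc}, for fixed $i\in\NN$ and large $N$, the process $Z^N$ equals $i$ exactly on $\bigcup_k[\alpha^N_{ik},\omega^N_{ik})$, where
\[
\alpha^N_{ik}=C(s^N_{ik}),\qquad \omega^N_{ik}=C\big(s^N_{ik}+2^{-N_1}\zeta^N_{ik}\big).
\]
The arguments of $C$ here are functions of $Y_1$, and they are tight by Lemma~\ref{lem:visits}. So Proposition~\ref{prop:clock}(b) applies to them. At these two times, for fixed $j$ and large $N$, the occupation time $\La_{\sigma_1(j)}$ equals respectively
\[
\sum_l\zeta^N_{jl}\one_{\{s^N_{jl}<s^N_{ik}\}}\qquad\text{and}\qquad
\sum_l\zeta^N_{jl}\one_{\{s^N_{jl}\le s^N_{ik}\}}.
\]
The limiting times $s_{jl}$ are distinct and tend to infinity with $l$. Hence, by Lemma~\ref{lem:visits}, these sums converge jointly in distribution to the same expressions without the superscript $N$. Multiply by $\gamma_j$, sum over $j\in\NN$ with $j\le M$, and let $M\to\infty$. The approximation principle and \eqref{Kclock} give
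\begin{equation}\label{ends}
(\alpha^N_{ik},\omega^N_{ik})_{i\in\NN,\,k\ge1}\ \Rightarrow\ (\alpha_{ik},\omega_{ik})_{i\in\NN,\,k\ge1}
\end{equation}
in the product topology.

It remains to pass from endpoints to paths. Let $\Pi_M$ send the labels larger than $M$ to $\infty$ and fix the others. It moves every path by at most $1/M$ in the uniform distance, hence also in the usual $J_1$ metric. By the approximation principle, it suffices to show that $\Pi_MZ^N\Rightarrow\Pi_MZ$ for each $M$.

By Skorohod's theorem we may assume that \eqref{ends} holds almost surely. Given $T$, choose $k_0$ such that $\alpha_{ik_0}>T$ for all $i\in\NN$ with $i\le M$. For these $i$ and for $k\le k_0$, let $\tau_N$ map $\alpha_{ik}$ to $\alpha^N_{ik}$ and $\omega_{ik}$ to $\omega^N_{ik}$. Set $\tau_N(0)=0$, interpolate linearly, and continue with slope one after the last point. These finitely many limiting endpoints are positive and distinct. So for large $N$ the map $\tau_N$ is an increasing bijection of $[0,\infty)$, and
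\[
\sup_{t\ge0}|\tau_N(t)-t|\to0,\qquad \Pi_MZ^N(\tau_N(t))=\Pi_MZ(t)\quad\text{for }t\le T .
\]
The existence of such time changes for every $T$ implies $J_1$ convergence \cite[Chapter 3, Proposition 5.3]{ek}. Both theorems follow. \qed

\end{document}
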